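\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}^n}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lt}{lt}

\title{Conjugacy of maps of degree one in the Cremona groups:\\
a short proof of Blanc's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blanc's classification of the affine automorphisms of
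$\K^n$ up to polynomial and up to birational conjugation. The same proof
classifies the automorphisms of $\Pn$ in the Cremona group.
\end{abstract}

\section{Introduction}

We fix an integer $n\geq1$ and an algebraically closed ground field $\K$ of
characteristic zero. Identifying $\K^n$ with the chart $x_0\neq0$ of $\Pn$, we
place the group $\Aff(n,\K)$ of affine automorphisms in a square
\[
\begin{array}{ccc}
\PGL(n+1,\K)&\subset&\Bir(\Pn)=\Bir(\K^n)\\
\cup&&\cup\\
\Aff(n,\K)&\subset&\Aut(n,\K),
\end{array}
\]
where the \emph{Cremona group} $\Bir(\K^n)$ consists of the birational maps and
the \emph{affine Cremona group} $\Aut(n,\K)$ of the polynomial automorphisms.

Blanc \cite{Bl} determined when two maps of degree one become conjugate in these
larger groups. Elements of finite order of $\PGL(3,\K)$ had been treated in
\cite{BB}. The case of diagonal maps can also be deduced from the earlier
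birational classification of representations of diagonalizable groups by
Reichstein and Youssin \cite[Theorem~7.1]{RY}. See \cite{Po} for diagonalizable
subgroups instead of elements, and \cite{Bu} for an extension, based on
\cite{Bl}, to non-invertible affine maps. \emph{Our purpose is to prove the
whole of Blanc's classification by a shorter route.}

Put $\T^n=(\K^*)^n$. The \emph{diagonal} and the \emph{almost-diagonal}
automorphisms are respectively
\begin{align*}
\rho(\alpha)&:x\mapsto(\alpha_1x_1,\alpha_2x_2,\dots,\alpha_nx_n),
 &&\alpha=(\alpha_1,\dots,\alpha_n)\in\T^n,\\
\theta(\alpha)&:x\mapsto(x_1+1,\alpha_2x_2,\dots,\alpha_nx_n),
 &&\alpha=(\alpha_2,\dots,\alpha_n)\in\T^{n-1}.
\end{align*}
Their extensions to $\Pn$ bear the same names. For $m\in\Z^n$ we write
$\alpha^m=\alpha_1^{m_1}\cdots\alpha_n^{m_n}$, and for an integer $n\times n$
matrix $A$ with rows $a_1,\dots,a_n$ we set
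$A\bullet\alpha=(\alpha^{a_1},\dots,\alpha^{a_n})$. Then
$A\bullet(B\bullet\alpha)=(AB)\bullet\alpha$. We write $\alpha\sim\beta$ if
$\alpha,\beta\in\T^n$ lie in one orbit of the resulting action of $\GL(n,\Z)$.
Here are the results to be proved.

\begin{theorem}[Affine automorphisms of $\K^n$, after Blanc]\label{thm:aff}
\leavevmode
\begin{enumerate}
\item In the group $\Aut(n,\K)$ (Section~\ref{sec:aut}):
\begin{itemize}
\item[(a)] Two affine automorphisms with fixed points are conjugate if and only
if their linear parts have the same Jordan normal form.
\item[(b)] An affine automorphism without fixed points is conjugate to some
$\theta(\alpha)$, and $\alpha$ is determined up to the order of its entries.
\end{itemize}
\item In the group $\Bir(\K^n)$ (Section~\ref{sec:bir}):
\begin{itemize}
\item[(a)] The class of an affine automorphism contains a diagonal or an
almost-diagonal automorphism, and never both.
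\item[(b)] The maps $\rho(\alpha)$ and $\rho(\beta)$ are conjugate if and only
if $\alpha\sim\beta$ under $\GL(n,\Z)$. The maps $\theta(\alpha)$ and
$\theta(\beta)$ are conjugate if and only if $\alpha\sim\beta$ under
$\GL(n-1,\Z)$.
\item[(c)] For $n>1$, all affine automorphisms of a given finite order lie in
one class.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}[Automorphisms of $\Pn$, after Blanc]\label{thm:proj}
The three assertions of Theorem~\ref{thm:aff}.2 hold for the automorphisms of
$\Pn$ in the group $\Bir(\Pn)$ (Section~\ref{sec:proj}).
\end{theorem}

The main difficulty is 2(b). In \cite[Propositions~5, 6 and Lemma~3]{Bl} one
normalizes the multiplicative relations between the eigenvalues, finds the shape
of a conjugating map, and corrects its exponents by an induction on the
dimension, which rests on separate treatments of finite order and of dimension
one. The route through \cite{RY} uses resolution of singularities. We only look
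at the matrix $A$ of leading exponents of the conjugating map, which satisfies
$\beta=A\bullet\alpha$. If $\det A\neq0$, leading terms cannot cancel, and this
forces $A\in\GL(n,\Z)$. That observation comes from
\cite[Proposition~5.2 and Lemma~5.3]{RY}, where it is applied to a birational
morphism at a fixed point of a finite abelian group of rank $n$. What we add is
that it can be applied directly to the rational map, whatever the eigenvalues,
because the remaining case $\det A=0$ is settled by exchanging entries one at a
time (Lemma~\ref{lem:exchange}). The same exchange gives 2(c).

The other long step of \cite{Bl} is 1(b), where difference equations are solved
along the Jordan blocks by a double induction. We replace this by one formula,
an instance of the classical slice construction for actions of the additive
group (compare \cite[Section~2]{Ma} for strictly triangular maps), and we deduce
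the uniqueness from 1(a). Three short arguments are kept from \cite{Bl} and
proved again here: Proposition~\ref{prop:fixed}, Lemma~\ref{lem:descent} and the
change of chart in Proposition~\ref{prop:dichotomy}. We assume only the Jordan
and Smith normal forms and unique factorization of polynomials.

\section{A reduction in the group $\Aff(n,\K)$}\label{sec:affine}

Write $X=(X_1,\dots,X_n)$ for the coordinate functions and
$Y=(X_2,\dots,X_n)$. A birational map $\varphi=(\varphi_1,\dots,\varphi_n)$ acts
on the field $\K(X)$ by $\varphi^*F=F\circ\varphi$, and its components generate
this field over $\K$. If $\varphi$ is affine, then $\varphi^*$ preserves the
space $V$ of polynomials of degree at most one.

\begin{proposition}[Adapted coordinates]\label{prop:adapted}
Let $f\in\Aff(n,\K)$ have no fixed point. After an affine change of coordinates,
$f=us=su$, where $s=\rho(1,\alpha_2,\dots,\alpha_n)$ and $u$ is an affine
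automorphism such that $u^*X_1=X_1+1$ and $u^*$ is unipotent on $V$.
\end{proposition}

\begin{proof}
The vectors $f(x)-x$ form an affine subspace which misses $0$, so some linear
form $t$ equals $1$ on it. Thus $f^*t=t+1$, and $1,t$ are independent
generalized eigenvectors of $f^*$ for the eigenvalue $1$. Complete them to a
basis $1,t,t_2,\dots,t_n$ of $V$ by generalized eigenvectors, with eigenvalues
$\alpha_2,\dots,\alpha_n$, and take $t,t_2,\dots,t_n$ as coordinates. On each
generalized eigenspace of $f^*$ in $V$, the map $s^*$ is then multiplication by
the eigenvalue. Hence $s$ commutes with $f$, and $u=fs^{-1}$ has the stated
properties.
\end{proof}

\section{Conjugation by elements of $\Aut(n,\K)$}\label{sec:aut}

Having a fixed point is invariant under conjugation in $\Aut(n,\K)$, so the two
cases of Theorem~\ref{thm:aff}.1 do not mix.

\begin{proposition}\label{prop:fixed}
Two affine automorphisms with fixed points are conjugate in $\Aut(n,\K)$ if and
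only if their linear parts are similar.
\end{proposition}

\begin{proof}
Translations conjugate the two maps to their linear parts $L$ and $L'$, so the
condition is sufficient. If $\pi L=L'\pi$ with $\pi\in\Aut(n,\K)$, the Jacobian
matrix $J$ of $\pi$ at $0$ is invertible and satisfies $JL=L'J$.
\end{proof}

When there is no fixed point, the number of iterations can serve as a
coordinate.

\begin{example}
The map $f(x_1,x_2)=(x_1+1,x_2+x_1)$ of \cite[Example~1]{Bl} satisfies
$f^k(0,y)=\bigl(k,y+\binom k2\bigr)$. As a function of $(k,y)\in\K^2$, the
right-hand side is a polynomial automorphism, and in these coordinates $f$ is
$(k,y)\mapsto(k+1,y)$.
\end{example}

\begin{proposition}\label{prop:free}
An affine automorphism $f$ without fixed points is conjugate in $\Aut(n,\K)$ to
some $\theta(\alpha)$, and $\alpha$ is determined up to the order of its
entries.
\end{proposition}

\begin{proof}
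1. \emph{Existence.} Write $f=us$ as in Proposition~\ref{prop:adapted}, and
$u^*=\mathrm{id}+N$ on $V$, so that $N^{n+1}=0$. For an integer $c\geq0$, the
$i$-th component of $u^c$ is
\[
\sum_{j=0}^{n}\binom cj N^jX_i .
\]
This is a polynomial in $c$ and $X$, and we use it to define $u^c$ for all
$c\in\K$. The identities
\[
u^cu^{c'}=u^{c+c'},\qquad su^c=u^cs,\qquad X_1\circ u^c=X_1+c
\]
are polynomial in $c,c'$ and hold for non-negative integers, so they hold on
$\K$. Define
\[
\pi(c,y)=u^c(0,y),\qquad (c,y)\in\K\times\K^{n-1}.
\]
The equation $\pi(c,y)=x$ has exactly one solution, given by $c=x_1$ and
$(0,y)=u^{-x_1}(x)$. It is polynomial in $x$, so $\pi\in\Aut(n,\K)$. Finally
$f\pi(c,y)=u^{c+1}s(0,y)=\pi\theta(\alpha)(c,y)$.

2. \emph{Uniqueness.} If $\theta(\alpha)$ and $\theta(\beta)$ are conjugate in
$\Aut(n,\K)$, then $\rho(\alpha)$ and $\rho(\beta)$ are conjugate in
$\Aut(n-1,\K)$, by Lemma~\ref{lem:descent} below. These two diagonal matrices
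are then similar, by Proposition~\ref{prop:fixed}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\alpha,\beta\in\T^{n-1}$.
\begin{itemize}
\item[(i)] Every eigenvector of $\theta(\alpha)^*$ in $\K(X)$ lies in $\K(Y)$.
\item[(ii)] If $\theta(\alpha)$ and $\theta(\beta)$ are conjugate in
$\Bir(\K^n)$ (respectively in $\Aut(n,\K)$), then $\rho(\alpha)$ and
$\rho(\beta)$ are conjugate in $\Bir(\K^{n-1})$ (respectively in
$\Aut(n-1,\K)$).
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write the eigenvector as $P/Q$ in lowest terms. The polynomials
$\theta(\alpha)^*P$ and $\theta(\alpha)^*Q$ are again coprime, so
$\theta(\alpha)^*P=\lambda P$ for some $\lambda\in\K^*$. If
$P=\sum_m p_m(X_1)Y^m$, this reads $\alpha^mp_m(X_1+1)=\lambda p_m(X_1)$. The
roots of a non-zero $p_m$ thus form a finite set stable under adding $1$, which
must be empty. Hence $P\in\K[Y]$, and likewise $Q\in\K[Y]$.

(ii) If $\varphi\theta(\alpha)=\theta(\beta)\varphi$, then
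$\theta(\alpha)^*\varphi_i=\beta_i\varphi_i$ for $i\geq2$. By (i),
$\varphi'=(\varphi_2,\dots,\varphi_n)$ depends only on $Y$, and
$\varphi'\rho(\alpha)=\rho(\beta)\varphi'$. For the same reason the last $n-1$
components of $\varphi^{-1}$ depend only on $Y$, so they give an inverse of
$\varphi'$. Both maps are polynomial if $\varphi\in\Aut(n,\K)$.
\end{proof}

\section{Conjugation by elements of $\Bir(\K^n)$}\label{sec:bir}

\subsection{The diagonal and almost-diagonal alternatives}

We prove Theorem~\ref{thm:aff}.2(a) at once for the larger group
$\PGL(n+1,\K)$.

\begin{proposition}\label{prop:dichotomy}
The class in $\Bir(\K^n)$ of an element $g\in\PGL(n+1,\K)$ contains a diagonal
or an almost-diagonal automorphism, and never both.
\end{proposition}

\begin{proof}
1. \emph{Existence.} Lift $g$ to $G\in\GL(n+1,\K)$. If $G$ is diagonalizable, a
linear change of homogeneous coordinates makes $g$ diagonal. Otherwise, a Jordan
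block provides independent linear forms $\ell_0,\ell_1$ and $\lambda\in\K^*$
with $\ell_0\circ G=\lambda\ell_0$ and $\ell_1\circ G=\lambda(\ell_1+\ell_0)$.
Take them as the homogeneous coordinates $x_0,x_1$. Then $g$ restricts to an
affine automorphism of the chart $x_0\neq0$ which adds $1$ to $x_1/x_0$. This
restriction has no fixed point, and Proposition~\ref{prop:free} applies.

2. \emph{Exclusion.} If $\varphi\theta(\alpha)=\rho(\beta)\varphi$, all the
components of $\varphi$ lie in $\K(Y)$, by Lemma~\ref{lem:descent}(i). They do
not generate $\K(X)$, so $\varphi$ is not birational.
\end{proof}

\subsection{Orbits of $\GL(n,\Z)$}\label{sub:orbits}

For $A\in\GL(n,\Z)$, the monomial map $x\mapsto A\bullet x$ is birational and
conjugates $\rho(\alpha)$ to $\rho(A\bullet\alpha)$. For $A\in\GL(n-1,\Z)$, the
map $(x_1,y)\mapsto(x_1,A\bullet y)$ likewise conjugates $\theta(\alpha)$ to
$\theta(A\bullet\alpha)$. So the conditions of Theorem~\ref{thm:aff}.2(b) are
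sufficient.

Let $\langle\alpha\rangle$ be the subgroup of $\K^*$ generated by the entries of
$\alpha$. Clearly $\langle A\bullet\alpha\rangle\subset\langle\alpha\rangle$ for
every integer matrix $A$, so this subgroup is constant on each orbit. Using
elementary matrices, we may multiply one entry by any element of the group
generated by the other entries without leaving the orbit. An entry equal to $1$
can therefore be used as a free place, a familiar device in the theory of
Nielsen transformations. This gives a direct proof of the next lemma, whose
statement also follows from \cite[Corollary~2.5]{RY}.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\alpha,\beta\in\T^n$ satisfy $\langle\alpha\rangle=\langle\beta\rangle$.
If $\beta=A\bullet\alpha$ for an integer matrix $A$ with $\det A=0$, then
$\alpha\sim\beta$.
\end{lemma}

\begin{proof}
By the Smith normal form, $BAC^{-1}=\mathrm{diag}(d_1,\dots,d_{n-1},0)$ for some
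$B,C\in\GL(n,\Z)$. Replacing $\alpha$ by $C\bullet\alpha$ and $\beta$ by
$B\bullet\beta$, we may assume that $\beta_n=1$ and $\beta_i=\alpha_i^{d_i}$ for
$i<n$. Put
\[
w_i=(\alpha_1,\dots,\alpha_{i-1},\,1,\,\beta_i,\dots,\beta_{n-1}),
\qquad 1\leq i\leq n .
\]
Then $w_1\sim\beta$ by a permutation. If $w_i\sim\beta$, then
$\alpha_i\in\langle\beta\rangle=\langle w_i\rangle$, so we may put $\alpha_i$ in
the free place:
\[
w_i\sim(\alpha_1,\dots,\alpha_{i-1},\,\alpha_i,\,\beta_i,\dots,\beta_{n-1}).
\]
For $i<n$ we divide the entry $\beta_i$ by $\alpha_i^{d_i}$ and get
$w_{i+1}\sim\beta$. For $i=n$ the right-hand side is $\alpha$.
\end{proof}

\subsection{Automorphisms of finite order}

\begin{corollary}\label{cor:finite}
For $n>1$, all elements of $\PGL(n+1,\K)$ of a given finite order $k$ lie in one
class of $\Bir(\K^n)$.
\end{corollary}

\begin{proof}
Almost-diagonal maps have infinite order. By Proposition~\ref{prop:dichotomy} it
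suffices to compare two maps $\rho(\alpha),\rho(\beta)$ of order $k$. Both
$\langle\alpha\rangle$ and $\langle\beta\rangle$ are the cyclic group of $k$-th
roots of unity. Choose a generator $\alpha^m$ of this group and write
$\beta_i=(\alpha^m)^{b_i}$. The matrix $A$ with rows $b_1m,\dots,b_nm$ has rank
at most $1<n$, and $\beta=A\bullet\alpha$. Lemma~\ref{lem:exchange} gives
$\alpha\sim\beta$.
\end{proof}

\subsection{Classes of diagonal automorphisms}

\begin{proposition}\label{prop:diag}
If $\rho(\alpha)$ and $\rho(\beta)$ are conjugate in $\Bir(\K^n)$, then
$\alpha\sim\beta$.
\end{proposition}

\begin{proof}
Let $\lt(P)$ be the leading term of a non-zero polynomial $P$ for the
lexicographic order. It is multiplicative, so $\lt(P/Q)=\lt(P)/\lt(Q)$ is well
defined. For $F\in\K(X)^*$ write $\lt(F)=cX^{v(F)}$, with $c\in\K^*$ and
$v(F)\in\Z^n$. Since $\rho(\alpha)^*$ multiplies each monomial $X^m$ by
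$\alpha^m$, we have
\begin{equation}\label{eq:lt}
\lt\bigl(\rho(\alpha)^*F\bigr)=\alpha^{v(F)}\lt(F).
\end{equation}

Let $\varphi\in\Bir(\K^n)$ satisfy $\varphi\rho(\alpha)=\rho(\beta)\varphi$,
that is, $\rho(\alpha)^*\varphi_i=\beta_i\varphi_i$ for all $i$. Let $A$ be the
matrix with rows $v(\varphi_1),\dots,v(\varphi_n)$. By \eqref{eq:lt},
\[
\beta=A\bullet\alpha .
\]
In particular $\langle\beta\rangle\subset\langle\alpha\rangle$, and the same
argument for $\varphi^{-1}$ gives equality. If $\det A=0$, we conclude by
Lemma~\ref{lem:exchange}.

If $\det A\neq0$, the products $\varphi_1^{m_1}\cdots\varphi_n^{m_n}$ have
pairwise distinct leading exponents $mA$. In a non-trivial linear combination of
them the largest leading term cannot cancel, as one sees over a common
denominator. So $v$ maps every non-zero element of
$\K[\varphi_1,\dots,\varphi_n]$ into the group $\Z^nA$ generated by the rows of
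$A$. Each $X_j$ is a quotient of two such elements. Hence $\Z^nA$ contains the
standard basis $v(X_1),\dots,v(X_n)$, and $A\in\GL(n,\Z)$.
\end{proof}

\begin{remark}
This proof uses no hypothesis on the field. Moreover, $A$ depends only on
$\varphi$, and Lemma~\ref{lem:exchange} holds with any abelian group in place of
$\K^*$. The $\alpha_i,\beta_i$ may therefore be characters of a group. Thus,
over any field, two diagonal representations of a group are equivariantly
birational if and only if a monomial birational map conjugates one to the other.
\end{remark}

\subsection{Classes of almost-diagonal automorphisms}

\begin{proposition}\label{prop:almost}
If $\theta(\alpha)$ and $\theta(\beta)$ are conjugate in $\Bir(\K^n)$, then
$\alpha\sim\beta$.
\end{proposition}

\begin{proof}
There is nothing to prove for $n=1$. For $n>1$, apply
Lemma~\ref{lem:descent}(ii), and then Proposition~\ref{prop:diag} in dimension
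$n-1$.
\end{proof}

The proof of Theorem~\ref{thm:aff} is now complete.

\section{Automorphisms of $\Pn$ in the Cremona group}\label{sec:proj}

Under the identification $\Bir(\K^n)=\Bir(\Pn)$, the maps $\rho(\alpha)$ and
$\theta(\alpha)$ send $(x_0:\dots:x_n)$ to
\[
(x_0:\alpha_1x_1:\dots:\alpha_nx_n)\qquad\text{and}\qquad
(x_0:x_0+x_1:\alpha_2x_2:\dots:\alpha_nx_n)
\]
respectively. Assertion (b) of Theorem~\ref{thm:proj} is therefore the same
statement as Theorem~\ref{thm:aff}.2(b). Assertions (a) and (c) are
Proposition~\ref{prop:dichotomy} and Corollary~\ref{cor:finite}, which were
proved for all of $\PGL(n+1,\K)$. \qed

\end{document}
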